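\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,textwidth=16cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mA}{\mathcal A}\newcommand{\mB}{\mathcal B}\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}\newcommand{\mG}{\mathcal G}\newcommand{\mI}{\mathcal I}
\newcommand{\mO}{\mathcal O}\newcommand{\mP}{\mathcal P}\newcommand{\mS}{\mathcal S}
\newcommand{\mV}{\mathcal V}\newcommand{\mW}{\mathcal W}
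\newcommand{\bC}{\mathbf C}\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}
\newcommand{\bN}{\mathbf N}\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\uu}{\underline u}\newcommand{\uv}{\underline v}\newcommand{\uw}{\underline w}
\newcommand{\ot}{\otimes}\newcommand{\op}{\mathrm{op}}\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Fun}{\mathrm{Fun}}\newcommand{\Map}{\mathrm{Map}}\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Mor}{\mathrm{Mor}}\newcommand{\RMor}{\mathrm{RMor}}\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Env}{\mathrm{Env}}\newcommand{\LEnv}{\mathrm{LEnv}}
\newcommand{\Tw}{\mathrm{Tw}}\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator*{\colim}{colim}

\title{On the enrichment of $\infty$-categories of enriched functors}
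\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the $\infty$-category of left $\mV$-enriched functors from $\mC$ to a weakly $\mV,\mW$-bienriched $\infty$-category $\mD$ is right $\mW$-enriched. Heine's theorem on this question assumes that $\mW$ is closed. We remove this assumption and replace the hypotheses on $\mC$ and on $\mD$ by conditions that are necessary and sufficient. On the way we prove an end formula over arbitrary $\infty$-operads and show that smallness of $\mC$ alone does not suffice if $\mV$ is large. As an application we characterize the braided monoidal $\infty$-categories $\mV$ with absorbing initial object for which the tensor product of $\mV$-enriched $\infty$-categories is closed: $\mV$ has to admit small limits and the presheaves $\mV(u\ot-,v)$ must have representable diagonal. The latter condition is strictly weaker than closedness.
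\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kelly \cite[Chapter 2]{Kelly} constructs enriched functor categories over a complete closed symmetric monoidal category. Completeness and closedness both enter the construction, since the object of natural transformations is the equalizer of two maps into a product of internal homs. For $\infty$-categories Gepner-Haugseng \cite{GH}, Hinich \cite{Hinich} and Haugseng \cite{Haugseng} develop enriched functors and the tensor product of enriched $\infty$-categories, and the latter is closed over a presentably braided monoidal base. Reutter-Zetto \cite{RZ} give another approach to this result. Such a base is again complete and closed.

Heine \cite{Heine} separates the base in which the functors are enriched from the base in which they form an enriched $\infty$-category. To a weakly left $\mV$-enriched $\infty$-category $\mC$ and a weakly $\mV,\mW$-bienriched $\infty$-category $\mD$ he assigns a weakly right $\mW$-enriched $\infty$-category $\Fun_\mV(\mC,\mD)$ of left $\mV$-enriched functors. Lucyshyn-Wright \cite{LW} develops the analogous construction for ordinary categories. Weak enrichment only provides presheaves of morphisms, and the problem is to decide when these are representable. The main theorem of \cite{Heine}, its Theorem 1.1, asserts that they are representable if $\mV$ is a locally small monoidal $\infty$-category, $\mW$ is a closed monoidal $\infty$-category with small limits, $\mC$ is small and $\mD$ is bienriched. The version in \cite[\S 4.7]{Heine} allows $\infty$-operads and asks only for right enrichment of $\mD$, but it retains the closedness of $\mW$.

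In this work we show that closedness is not needed, and we find the exact conditions on the source and on the target. We write $\Gamma_\mD(\uv,X;Y)$ for the presheaf $\uw\mapsto\Mul_\mD(\uv,X,\uw;Y)$, where $\uv,\uw$ are finite sequences of objects of $\mV,\mW$. So $\mD$ is right $\mW$-enriched if all these presheaves belong to $\mW$. We say that $\mC$ has a \emph{small presentation} if it is built under small colimits from the free object and the free multi-morphisms (Definition \ref{def:pres}). Our first result identifies the good targets:

\begin{theorem}\label{A}(Theorem \ref{target})
Let $\mV$ be an $\infty$-operad and $\mW$ an $\infty$-operad with small operadic limits, for example any monoidal $\infty$-category with small limits. For a weakly $\mV,\mW$-bienriched $\infty$-category $\mD$ the following are equivalent:
\begin{enumerate}
\item $\Fun_\mV(\mC,\mD)$ is right $\mW$-enriched whenever $\mC$ has a small presentation.
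\item The presheaves $\Gamma_\mD(X;Y)$ belong to $\mW$, and so does the presheaf of commutative squares
$$\Gamma_\mD(X;X')\times_{\Gamma_\mD(\uv,X;Y')}\Gamma_\mD(Y;Y')$$
between any two multi-morphisms $\uv,X\to Y$ and $\uv,X'\to Y'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{B}(Corollary \ref{noclosed})
Let $\mV,\mW$ be as in Theorem \ref{A}, let $\mC$ be small and $\mD$ right $\mW$-enriched. Then $\Fun_\mV(\mC,\mD)$ is right $\mW$-enriched if $\mC$ is left $\mV$-enriched, or if $\mV$ is small, or if $\mV$ is presentably monoidal and $\mD$ is bienriched.
\end{corollary}

Some such restriction is unavoidable. For large $\mV$ and merely weakly enriched $\mC$, Theorem 1.1 of \cite{Heine} fails as stated, for reasons of size and already when $\mW$ is the $\infty$-category of spaces (Example \ref{counter}). The existence of small limits in $\mW$ is necessary if $\mW$ is monoidal and has an initial object that absorbs the tensor product (Corollary \ref{necessary}).

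To identify the good sources we construct a twisted arrow $\infty$-category $\Tw(\mC)$, whose objects are the multi-morphisms of $\mC$, and prove the end formula
$$\Gamma_{\Fun_\mV(\mC,\mD)}(F;G)\simeq\lim_{(\uv,X\to Y)\in\Tw(\mC)}\Gamma_\mD(\uv,F(X);G(Y))$$
with no assumption on $\mV,\mW,\mC,\mD$ (Theorem \ref{end}). Without enrichment this is the formula of Gepner-Haugseng-Nikolaus \cite{GHN}. Heine gives a totalization formula if $\mD$ has left tensors, and an end formula over a presentably symmetric monoidal base \cite[\S 4.4, \S 4.9]{Heine}.

\begin{theorem}\label{C}(Theorem \ref{source})
For a locally small weakly left $\mV$-enriched $\infty$-category $\mC$ the following are equivalent:
\begin{enumerate}
\item $\Fun_\mV(\mC,\mD)$ is right $\mW$-enriched for every $\mW$ with small operadic limits and every right $\mW$-enriched $\mD$.
\item The same holds for every cartesian closed $\mW$ with small limits.
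\item There is a coinitial functor from a small $\infty$-category to $\Tw(\mC)$.
\item There is an enriched functor $\mC_0\to\mC$ such that $\mC_0$ has a small presentation and the restriction $\Fun_\mV(\mC,\mD)\to\Fun_\mV(\mC_0,\mD)$ is always an embedding.
\end{enumerate}
If $\mC$ is left $\mV$-enriched, these conditions hold if and only if $\mC$ is small.
\end{theorem}

The last assertion is in the spirit of the theorem of Freyd-Street \cite{FS} that a locally small category is small if its presheaf category is locally small. Functors as in (4) are enriched versions of the lax epimorphisms of \cite{AESV}. Condition (3) is a compactness condition on the diagonal bimodule. It is analogous to smoothness of dg-categories, which To\"en-Vaqui\'e \cite{TV} deduce from finite presentation.

The targets in Theorem \ref{C} are right enriched, as in \cite[\S 4.7]{Heine}. For general $\mV$ one cannot restrict to bienriched targets, as over the empty $\infty$-operad there is no non-empty one. For bienriched targets we prove the converse in the following case, where $\sigma$ is the cardinality of the small universe:

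\begin{theorem}\label{D}(Theorem \ref{bisource})
There is a locally small cartesian closed $\infty$-category $\mG$ with small limits and the following property. Let $\mV$ be presentably monoidal and $\mC$ a left $\mV$-enriched $\infty$-category with at most $\sigma$ equivalence classes of objects. Then $\Fun_\mV(\mC,\mD)$ is right $\mG$-enriched for all $\mV,\mG$-bienriched $\mD$ if and only if $\mC$ is small.
\end{theorem}

Heine applies his theorem to show that the tensor product of small $\mV$-enriched $\infty$-categories is closed if $\mV$ is a closed braided monoidal $\infty$-category with small limits \cite[Theorem 1.3, \S 4.7]{Heine}. We use Theorem \ref{A} to find the exact condition. We call $\mV$ \emph{diagonally closed} if for all $u,v\in\mV$ every pullback of two representable presheaves over $\mV(u\ot-,v)$ is representable.

\begin{theorem}\label{E}(Theorem \ref{hom})
Let $\mV$ be a locally small braided monoidal $\infty$-category. If $\mV$ admits small limits and is diagonally closed, the tensor product of small $\mV$-enriched $\infty$-categories is closed. The converse holds if $\mV$ has an absorbing initial object.
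\end{theorem}

The ordinary category of all topological spaces is diagonally closed but not closed, while for stable $\mV$ with absorbing zero object the two notions agree. The converse in Theorem \ref{E} fails without the initial object (Examples \ref{ex:top} and \ref{ex:FI}).

\subsection{Notation and terminology}

We use the terminology of \cite{Heine}. In particular $\infty$-operads are non-symmetric, and we work with small, large and very large Grothendieck universes. All $\infty$-operads and weakly enriched $\infty$-categories are large unless we say otherwise. A weakly enriched $\infty$-category is \emph{locally small} if its multi-morphism spaces and those of its base are small. It is \emph{small} if moreover its underlying $\infty$-category is small; the base may still be large.

We write
\begin{itemize}
\item $\mS\subset\hS$ for the $\infty$-categories of small and of large spaces,
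\item $\sigma$ for the ordered set of small ordinals, a large regular cardinal,
\item $\mP(\mA)$ for $\Fun(\mA^\op,\hS)$,
\item $\mV^\rev$ for the reverse of $\mV$.
\end{itemize}
A presheaf is \emph{small} if it lies in the closure of the representables under small colimits. A functor is \emph{coinitial} if its opposite is cofinal. Bold letters denote $\infty$-categories that are presentable relative to the large universe. Their tensor products and actions are understood to preserve large colimits in each variable.

\section{Weak enrichment}

In this section we collect the results of \cite{Heine} on which we build, and add two constructions.

\subsection{Envelopes and enriched functors}

Let $\mV$ be an $\infty$-operad. The objects of its monoidal envelope $\Env(\mV)$ are the finite sequences $\uv$ of objects of $\mV$, and the tensor product is concatenation. A morphism $\uv\to(v_1',\dots,v_k')$ is a decomposition of $\uv$ into $k$ consecutive, possibly empty blocks together with a multi-morphism from the $i$-th block to $v_i'$ for every $i$.

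\begin{notation}
Let $\bV:=\mP(\Env(\mV))$, equipped with Day convolution, and similarly $\bW:=\mP(\Env(\mW))$. An object of $\bV$ \emph{belongs to $\mV$} if it is represented by a sequence of length one. If $\mV$ is monoidal, we write $|\uv|\in\mV$ for the tensor product of a sequence. Precomposition with $|-|$ is then a limit preserving embedding $\mP(\mV)\subset\bV$ compatible with the embeddings of $\mV$.
\end{notation}

\begin{notation}
For a weakly left $\mV$-enriched $\infty$-category $\mC$ and a weakly $\mV,\mW$-bienriched $\infty$-category $\mD$ we consider the \emph{morphism presheaves}
$$\Lambda_\mC(X,Y):=\Mul_\mC(-,X;Y)\in\bV,\qquad \Gamma_\mD(\uv,X;Y):=\Mul_\mD(\uv,X,-;Y)\in\bW.$$
We omit $\uv$ if it is empty. So $\mD$ is right $\mW$-enriched if all $\Gamma_\mD(\uv,X;Y)$ belong to $\mW$, left $\mV$-enriched if all $\Mul_\mD(-,X,\uw;Y)$ belong to $\mV$, and bienriched if both hold. We write $\bX_\mV$ for the $\infty$-category of weakly left $\mV$-enriched $\infty$-categories.
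\end{notation}

\begin{definition}
An $\infty$-operad $\mW$ has \emph{small operadic limits} if $\mW$ is closed in $\bW$ under small limits.
\end{definition}

A monoidal $\infty$-category has small operadic limits if and only if it has small limits. We will use the following results, applied in the large universe, and their mirror images.

\begin{proposition}[Heine]\label{facts}\leavevmode
\begin{enumerate}
\item \cite[\S 2.6]{Heine} Every weakly bienriched $\mD$ embeds into some $\bD$ bitensored over $\bV,\bW$. Every $\mC\in\bX_\mV$ has an embedding $\iota:\mC\to\bC:=\mP(\LEnv(\mC))$ into an $\infty$-category left tensored over $\bV$. Each enriched functor $F$ from $\mC$ to any $\bN$ left tensored over $\bV$ extends uniquely to a linear left adjoint $\bar F:\bC\to\bN$. The objects of $\LEnv(\mC)$ are the $\uv\ot X$. A morphism $\uv\ot X\to\uu\ot Y$ is a decomposition $\uv=\uv'\uv''$, a morphism $\uv'\to\uu$ and a multi-morphism $\uv'',X\to Y$.

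\item \cite[\S 3.2]{Heine}, \cite{Heine23} The morphism presheaves identify $\bX_\mV$ with the $\infty$-category of $\bV$-enriched $\infty$-categories of \cite{GH}. Filtered colimits in $\bX_\mV$ are computed on the spaces of objects and of multi-morphisms \cite[\S 2.3]{Heine}.

\item \cite[\S 3.5]{Heine} Let $L:\bV\to\bU$ be an accessible localization compatible with the tensor product such that $\mV\subset\bU$. The objects of $\bX_\mV$ with morphism presheaves in $\bU$ form a reflective subcategory. The reflection $\mC\to L_!\mC$ is essentially surjective and applies $L$ to morphism presheaves.

\item \cite[\S 2.3, \S 4.1]{Heine} For $\mC\in\bX_\mV$ and weakly right $\mW$-enriched $\mO$ there is a natural equivalence
$$\Map(\mO,\Fun_\mV(\mC,\mD))\simeq\Map(\mC,\Fun_\mW(\mO,\mD)).$$
The construction $\Fun_\mV(\mC,-)$ preserves embeddings, commutes with pullback in $\mW$, and commutes with $\Fun(K,-)$ for every $\infty$-category $K$. Equivalences in $\Fun_\mV(\mC,\mD)$ are detected object-wise. If $\bN$ is bitensored, $\Fun_\mV(\mC,\bN)$ is presentable and right tensored, with object-wise colimits and right tensors.

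\item \cite[\S 4.4]{Heine} For such $\bN$ and $Y\in\mC$ the evaluation $\Fun_\mV(\mC,\bN)\to\bN$ at $Y$ has the right linear left adjoint $Z\mapsto\langle Y,Z\rangle:=\Lambda_\mC(Y,-)\ot Z$.

\item \cite[\S 2.4]{Heine} A linear left adjoint between tensored $\infty$-categories has an enriched right adjoint, and $\Fun_\mV(\mC,-)$ carries enriched adjunctions to adjunctions.
\end{enumerate}
\end{proposition}

We write $\Mor$ and $\RMor$ for left and right morphism objects.

\begin{remark}\label{limits}
By (4) the functor $\Fun_\mV(-,\mD)$ sends colimits to limits. This also holds for a very large target $\bN$, since every large family of enriched functors to $\bN$ factors through a large full subcategory.
\end{remark}

\subsection{Small presentations}

\begin{notation}
Let $\pt\in\bX_\mV$ be free on one object. For $A\in\bV$ let $\Sigma(A)\in\bX_\mV$ be free on the graph with vertices $0,1$ whose only non-empty object of edges is $A$, from $0$ to $1$ \cite[\S 4.3]{GH}. Its morphism presheaf from $0$ to $1$ is $A$, the one from $1$ to $0$ is empty, and the other two are the unit of $\bV$. An enriched functor $\Sigma(A)\to\mC$ is a pair of objects $X,Y$ together with a map $A\to\Lambda_\mC(X,Y)$.
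\end{notation}

\begin{definition}\label{def:pres}
The \emph{cells} are $\pt$ and the $\Sigma(\uv)$ for $\uv\in\Env(\mV)$. An object of $\bX_\mV$ has a \emph{small presentation} if it lies in the closure of the cells under small colimits.
\end{definition}

\begin{remark}\label{cells}
The cells corepresent objects and multi-morphisms. So they jointly detect equivalences, and the morphism presheaves of a limit in $\bX_\mV$ are the limits of the morphism presheaves. By Proposition \ref{facts} (2) the cells are compact.
\end{remark}

\begin{lemma}\label{bar}
If $\mC\in\bX_\mV$ has a small set of equivalence classes of objects and small morphism presheaves, it has a small presentation. Moreover the cells generate $\bX_\mV$ under large colimits.
\end{lemma}

\begin{proof}
We use the bar resolution in the model of \cite[\S 4.3, \S 5.6, Appendix A]{GH}. Choose a small set $S$ of objects meeting every equivalence class, and let $\mC_S$ be the pullback of $\mC$ to a categorical algebra with set of objects $S$. The map $\mC_S\to\mC$ is fully faithful and essentially surjective, so $\mC$ is the completion of $\mC_S$. Categorical algebras with set of objects $S$ are monadic over the $\infty$-category $\bV^{S\times S}$ of graphs, and the monad is
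$$T(A)(X,Y)=\coprod_{n\geq0}\ \coprod_{X=X_0,\dots,X_n=Y}A(X_{n-1},X_n)\ot\dots\ot A(X_0,X_1).$$
Small presheaves are closed under Day convolution and small coproducts. Hence $\mC_S$ is a geometric realization of free algebras on graphs of small presheaves. Since $\Delta^\op$ is weakly contractible, this is also a colimit among all categorical algebras, and completion preserves it.

The free $\bV$-enriched $\infty$-category on a graph $A$ is the pushout of
$$\coprod_{X,Y\in S}\Sigma(A(X,Y))\leftarrow\coprod_{X,Y\in S}(\pt\sqcup\pt)\to\coprod_S\pt.$$
By its universal property $\Sigma:\bV\to(\bX_\mV)_{\pt\sqcup\pt/}$ preserves colimits. So $\Sigma$ sends small presheaves to objects with a small presentation, which proves the first claim. The second claim follows from the same argument with large in place of small.
\end{proof}

\subsection{Gluing}

Next we recall the collage construction, in the form in which we use it to build test objects.

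\begin{construction}\label{glue}
Let $h:\bN_1\to\bN_0$ be a linear left adjoint between left tensored or bitensored $\infty$-categories. The $\infty$-category $\bN:=\bN_1\times_{\bN_0}\Fun([1],\bN_0)$ of triples $(y,x,h(y)\to x)$ is tensored in the same way. The projections $p_0:\bN\to\bN_0$ and $p_1:\bN\to\bN_1$ are linear and preserve colimits. They have the linear left adjoints $s(x)=(\emptyset,x)$ and $t(y)=(y,h(y),\id)$, and
$$p_0s\simeq\id,\qquad p_1s\simeq\emptyset,\qquad p_0t\simeq h,\qquad p_1t\simeq\id.$$
\end{construction}

\begin{notation}\label{reduced}
An initial object $\emptyset$ of a monoidal $\infty$-category $\mV$ is \emph{absorbing} if $v\ot\emptyset$ and $\emptyset\ot v$ are initial for all $v$. In this case the presheaves on $\mV$ that are contractible at $\emptyset$ form a localization $L:\bV\to\bV_\emptyset$ as in Proposition \ref{facts} (3). The embedding $\mV\subset\bV_\emptyset$ is monoidal and preserves the initial object, and $L(\uv)\simeq|\uv|$.
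\end{notation}

\begin{lemma}\label{test}
Let $\mV$ be a monoidal $\infty$-category with absorbing initial object. In each of the following cases there is a left $\mV$-enriched $\infty$-category with the listed objects and properties.
\begin{enumerate}
\item For a small family $(v_i)_{i\in I}$ in $\mV$ the objects are $X_i$ for $i\in I$ and $T$, and $\Mor(X_i,T)\simeq v_i$.
\item For morphisms $\alpha:u\ot a\to v$ and $\beta:b\ot u\to v$ the objects are $X,Y,X',Y'$, we have
$$\Mor(X,Y)\simeq\Mor(X',Y')\simeq u,\quad\Mor(X,X')\simeq a,\quad\Mor(Y,Y')\simeq b,\quad\Mor(X,Y')\simeq v,$$
and the compositions from $X$ to $Y'$ through $X'$ and through $Y$ are $\alpha$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bN_0$ be left tensored over $\bV_\emptyset$ and $m\in\bN_0$. Apply Construction \ref{glue} to $h=-\ot m:\bV_\emptyset\to\bN_0$ and identify $\bN_0$ with its image under $s$. We say that $T:=t(1)$ is adjoined along $m$. For $x\in\bN_0$ we have
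$$\Mor(x,T)\simeq\Mor(x,m),\qquad\Mor(T,T)\simeq1,\qquad\Mor(T,x)\simeq\emptyset.$$
Call $x$ atomic if $\Mor(x,-)$ is linear and preserves colimits. Since $\Mor(T,-)\simeq p_1$ and $\Mor(x,-)\simeq\Mor(x,p_0(-))$, the object $T$ is atomic and atomic objects of $\bN_0$ stay atomic.

(1): Let $X_i\in\bV_\emptyset^I$ be the unit in degree $i$ and initial elsewhere, and adjoin $T$ along $(v_i)_{i\in I}$.

(2): Start with $X=1\in\bV_\emptyset$. Adjoin $Y$ along $u\ot X$, then $X'$ along $a\ot X$, and then $Y'$ along
$$m=(b\ot Y)\sqcup_{b\ot u\ot X}(v\ot X)\sqcup_{u\ot a\ot X}(u\ot X'),$$
which is formed using $\beta$ and $\alpha$. By atomicity $\Mor(Y,X')\simeq\emptyset$ and
$$\Mor(X,m)\simeq(b\ot u)\sqcup_{b\ot u}v\sqcup_{u\ot a}(u\ot a)\simeq v,\qquad\Mor(Y,m)\simeq b,\qquad\Mor(X',m)\simeq u.$$
The two compositions arise by applying $\Mor(X,-)$ to $u\ot X'\to m$ and $b\ot Y\to m$. So they are $\alpha$ and $\beta$.

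In both cases the remaining morphism objects between the listed objects are $1$ or $\emptyset$. Hence these objects span a left $\mV$-enriched $\infty$-category.
\end{proof}

\section{Morphism objects between enriched functors}

In this section $\mV,\mW$ are $\infty$-operads, $\mC$ is weakly left $\mV$-enriched and $\mD$ is weakly $\mV,\mW$-bienriched.

\subsection{An end formula}

\begin{notation}
Let $\bE:=\Fun_\mV(\mC,\bC)$. Let $\mB\subset\bE$ be the full subcategory spanned by the $\langle Y,\uv\ot X\rangle$ for $X,Y\in\mC$ and $\uv\in\Env(\mV)$. We think of $\bE$ as the $\infty$-category of $\mC$-bimodules, of $\mB$ as the free bimodules, and of $\iota\in\bE$ as the diagonal bimodule.
\end{notation}

By Proposition \ref{facts} (5) for every $H\in\bE$ we have
\begin{equation}\label{yoneda}
\bE(\langle Y,\uv\ot X\rangle,H)\simeq\bC(\uv\ot X,H(Y)).
\end{equation}
For $H=\iota$ this space is $\Mul_\mC(\uv,X;Y)$.

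\begin{lemma}\label{bimod}
The embedding $\mB\subset\bE$ extends to an equivalence $\mP(\mB)\simeq\bE$. If $\mC$ is locally small, $\mB$ is locally small and the presheaf $\iota$ has small values.
\end{lemma}

\begin{proof}
The functors (\ref{yoneda}) preserve colimits in $H$ and are jointly conservative. So $\mP(\mB)\to\bE$ is fully faithful and has a conservative right adjoint, which proves the first claim. For $A\in\bV$ and $Z\in\LEnv(\mC)$ the natural map
$$\coprod_{\uv=\uv'\uv''}A(\uv')\times\bC(\uv''\ot X,Z)\to\bC(\uv\ot X,A\ot Z)$$
is an equivalence: both sides preserve colimits in $A$, and for $A\in\Env(\mV)$ this follows from the description of morphisms in $\LEnv(\mC)$. Taking for $A$ a morphism presheaf of $\mC$ we deduce the second claim from (\ref{yoneda}).
\end{proof}

\begin{definition}
The \emph{twisted arrow $\infty$-category} of $\mC$ is $\Tw(\mC):=(\mB_{/\iota})^\op$. Its objects are given by the multi-morphisms $\uv,X\to Y$ of $\mC$.
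\end{definition}

\begin{theorem}\label{end}
For all enriched functors $F,G:\mC\to\mD$ there is a functor $\Tw(\mC)\to\bW$ that sends $\uv,X\to Y$ to $\Gamma_\mD(\uv,F(X);G(Y))$ and whose limit is $\Gamma_{\Fun_\mV(\mC,\mD)}(F;G)$.
\end{theorem}

\begin{proof}
We view $F,G$ as objects of $\Fun_\mV(\mC,\bD)$ and consider the functor
$$R:\bE^\op\to\bW,\qquad H\mapsto\RMor_{\Fun_\mV(\mC,\bD)}(\bar F\circ H,G).$$
It sends colimits in $\bE$ to limits, since $\bar F$ preserves colimits and colimits of enriched functors are object-wise. By Proposition \ref{facts} (4) we have $R(\iota)\simeq\Gamma_{\Fun_\mV(\mC,\mD)}(F;G)$. Linearity of $\bar F$ gives $\bar F\circ\langle Y,\uv\ot X\rangle\simeq\langle Y,\uv\ot F(X)\rangle$. Hence by Proposition \ref{facts} (5)
$$R(\langle Y,\uv\ot X\rangle)\simeq\RMor_\bD(\uv\ot F(X),G(Y))\simeq\Gamma_\mD(\uv,F(X);G(Y)).$$
Finally $\iota$ is the colimit of $\mB_{/\iota}\to\bE$ by Lemma \ref{bimod}.
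\end{proof}

\begin{corollary}\label{local}
Let $L:\bV\to\bU$ be as in Proposition \ref{facts} (3), and assume that all presheaves $\Mul_\mD(-,X,\uw;Y)$ lie in $\bU$. Then $\Fun_\mV(L_!\mC,\mD)\to\Fun_\mV(\mC,\mD)$ is an equivalence.
\end{corollary}

\begin{proof}
Since $\bU\subset\bV$ is closed under limits, the mirror image of Theorem \ref{end} shows that $\Fun_\mW(\mO,\mD)$ has morphism presheaves in $\bU$ for every $\mO$. We conclude by Proposition \ref{facts} (3) and (4).
\end{proof}

\subsection{A criterion on the target}

\begin{notation}
For multi-morphisms $f:\uv,X\to Y$ and $g:\uv,X'\to Y'$ in $\mD$ let
$$\Sq(f,g):=\Gamma_\mD(X;X')\times_{\Gamma_\mD(\uv,X;Y')}\Gamma_\mD(Y;Y')\in\bW,$$
where the first map composes with $g$ and the second with $f$.
\end{notation}

\begin{lemma}\label{square}
Let $A\in\bV$ and let $F,G:\Sigma(A)\to\mD$ be enriched functors. Then
$$\Gamma_{\Fun_\mV(\Sigma(A),\mD)}(F;G)\simeq\Gamma_\mD(F(0);G(0))\times_{\RMor_\bD(A\ot F(0),G(1))}\Gamma_\mD(F(1);G(1)).$$
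In particular the morphism presheaves of $\Fun_\mV(\Sigma(\uv),\mD)$ are the $\Sq(f,g)$.
\end{lemma}

\begin{proof}
Evaluation gives a functor from $\Fun_\mV(\Sigma(A),\bD)$ to the $\infty$-category of triples $(X,Y,A\ot X\to Y)$ in $\bD$. It is an equivalence on maps from any $\infty$-category $K$, by the universal property of $\Sigma(A)$ applied to $\Fun(K,\bD)$. So it is an equivalence. It is right linear because right tensors of enriched functors are object-wise. The claim is now the description of mapping spaces in a comma $\infty$-category, applied to $F\ot\uw$ and $G$ naturally in $\uw$.
\end{proof}

\begin{theorem}\label{target}
Assume that $\mW$ has small operadic limits. The following are equivalent:
\begin{enumerate}
\item $\Fun_\mV(\mC,\mD)$ is right $\mW$-enriched for every $\mC$ with a small presentation.
\item All presheaves $\Gamma_\mD(X;Y)$ and $\Sq(f,g)$ belong to $\mW$.
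\end{enumerate}
These conditions hold if $\mD$ is right $\mW$-enriched.
\end{theorem}

\begin{proof}
Consider the class of all $\mC$ such that $\Fun_\mV(\mC,\mD)$ is right $\mW$-enriched. If $\mC$ is a small colimit of objects $\mC_k$, then by Remarks \ref{limits} and \ref{cells} every morphism presheaf of $\Fun_\mV(\mC,\mD)$ is a small limit of morphism presheaves of the $\Fun_\mV(\mC_k,\mD)$. So this class is closed under small colimits, and (1) holds if and only if it contains the cells. The morphism presheaves of $\Fun_\mV(\pt,\mD)$ are the $\Gamma_\mD(X;Y)$. Together with Lemma \ref{square} this shows that (1) is equivalent to (2). The last claim holds since $\mW\subset\bW$ is closed under pullbacks.
\end{proof}

\begin{corollary}\label{noclosed}
Assume that $\mW$ has small operadic limits, $\mC$ is small and $\mD$ is right $\mW$-enriched. Then $\Fun_\mV(\mC,\mD)$ is right $\mW$-enriched in each of the following cases:
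\begin{enumerate}
\item The morphism presheaves of $\mC$ are small. This holds if $\mC$ is left $\mV$-enriched or $\mV$ is small.
\item $\mV$ is presentably monoidal and $\mD$ is bienriched.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) follows from Lemma \ref{bar} and Theorem \ref{target}.

(2): Let $L:\bV\to\bU$ be the localization to the presheaves on $\mV$ that preserve small limits. It is compatible with the tensor product, $L(\uv)\simeq|\uv|$, and $\mV$ is closed in $\bU$ under small colimits. So $L$ sends small presheaves to $\mV$. By Corollary \ref{local} and (1) it suffices to show that $L_!\mC$ is left $\mV$-enriched. For that we show that $L$ sends every presheaf with small values to $\mV$.

Choose a small regular cardinal $\kappa$ such that $\mV$ is $\kappa$-compactly generated and the $\kappa$-compact objects form a monoidal subcategory $\mV^\kappa$. For $A\in\bV$ let $A_\kappa$ be the left Kan extension of its restriction to $\Env(\mV^\kappa)$. This is a small presheaf if $A$ has small values. So it is enough to see that $L(A_\kappa)\to L(A)$ is an equivalence for all $A$. Both sides preserve colimits, and we may assume that $A=(v_1,\dots,v_n)$. Then $\Env(\mV^\kappa)_{/A}\simeq\prod_i\Env(\mV^\kappa)_{/v_i}$. The embedding $\mV^\kappa_{/v_i}\subset\Env(\mV^\kappa)_{/v_i}$ is a right adjoint and so cofinal. Hence
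$$L(A_\kappa)\simeq\bigotimes_{i=1}^n\ \colim_{u\in\mV^\kappa_{/v_i}}u\simeq v_1\ot\dots\ot v_n\simeq L(A).$$
\end{proof}

\begin{corollary}\label{necessary}
Let $\mW$ be a monoidal $\infty$-category with absorbing initial object. If the conclusion of Corollary \ref{noclosed} holds for the empty $\infty$-operad $\mV$, all small $\mC$ and all right $\mW$-enriched $\mD$, then $\mW$ has small limits.
\end{corollary}

\begin{proof}
We apply Lemma \ref{test} to $\mW^\rev$. For $\mD$ as in (1) of the lemma and $\mC=\coprod_I\pt$ the morphism presheaf from $(X_i)_i$ to $(T)_i$ is $\prod_iv_i$. For $\mD$ as in (2) with $u=1$ and $\mC=[1]$, Lemma \ref{square} gives the morphism presheaf $a\times_vb$. So $\mW$ has small products and pullbacks.
\end{proof}

\subsection{A counterexample}

Next we show that the condition on morphism presheaves in Corollary \ref{noclosed} (1) cannot be omitted. The following example satisfies all hypotheses of \cite[Theorem 1.1]{Heine}.

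\begin{example}\label{counter}
Let $I$ be a large set that is not small, and let $P$ be the poset of its finite subsets, ordered by reverse inclusion. Let $\mV=\mS\times P$ and $\mW=\mS$ carry the cartesian structures. Then $\mV$ is locally small, and $\mW$ is closed and has small limits. Let $\mD=\mS$, where $\mV$ acts through the projection to $\mS$. This projection has a right adjoint, so $\mD$ is bienriched.

Let $A\in\bV$ be the coproduct of the objects $(*,\{i\})\in\mV$ for $i\in I$. If $|\uv|=(K,p)$, then $A(\uv)$ is the finite set $p$. Hence $\mC:=\Sigma(A)$ is small. An enriched functor $\mC\to\mD$ consists of two spaces and an $I$-indexed family of maps between them. Let $F$ be the constant family at a base point $*\to S^1$. By Lemma \ref{square} the space of endomorphisms of $F$ is
$$*\times_{(S^1)^I}\Map(S^1,S^1).$$
Its fiber over the identity of $S^1$ is $\mathbb Z^I$, which is not small. So $\Fun_\mV(\mC,\mD)$ has a mapping space that is not small, and therefore is not right $\mS$-enriched.
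\end{example}

\section{Internal homs over a non-closed base}

In this section $\mV$ is a locally small braided monoidal $\infty$-category, and $\Cat_\mV$ is the $\infty$-category of small left $\mV$-enriched $\infty$-categories.

We recall the following from \cite[\S 4.7]{Heine}. Pulling back $\mD\in\Cat_\mV$ along the monoidal functor $\ot:\mV\times\mV\to\mV$ gives a weakly $\mV,\mV^\rev$-bienriched $\infty$-category $\mD_\ot$ with
\begin{equation}\label{pull}
\Mul_{\mD_\ot}(\uv,X,\uw;Y)\simeq\mV(|\uv|\ot|\uw|,\Mor_\mD(X,Y)).
\end{equation}
For $\mC\in\bX_\mV$ let $[\mC,\mD]$ be $\Fun_\mV(\mC,\mD_\ot)$, viewed as weakly left $\mV$-enriched. For $\mC,\mO\in\Cat_\mV$ there is a natural equivalence
\begin{equation}\label{adj}
\Map(\mO,[\mC,\mD])\simeq\Map(\mC\ot\mO,\mD).
\end{equation}
Exchanging the two factors of $\mV\times\mV$ gives the same statement for $\mO\ot\mC$.

\begin{definition}
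For $u,v\in\mV$ let $[u,v]:=\mV(u\ot-,v)\in\mP(\mV)$. We call $\mV$ \emph{diagonally closed} if for all $a,b,u,v\in\mV$ and all maps $a\to[u,v]\leftarrow b$ the pullback $a\times_{[u,v]}b$ is representable.
\end{definition}

\begin{theorem}\label{hom}
If $\mV$ has small limits and is diagonally closed, the tensor product of $\Cat_\mV$ is closed, and $[\mC,-]$ is right adjoint to $\mC\ot-$. Conversely, if $\mV$ has an absorbing initial object and the tensor product of $\Cat_\mV$ is closed, then $\mV$ has small limits and is diagonally closed.
\end{theorem}

\begin{proof}
Assume that $\mV$ has small limits and is diagonally closed, and let $\mC,\mD\in\Cat_\mV$. By (\ref{pull}) the presheaves $\Gamma_{\mD_\ot}(X;Y)$ belong to $\mV$, and the $\Sq(f,g)$ have the form $a\times_{[u,v]}b$. So $[\mC,\mD]$ is left $\mV$-enriched by Lemma \ref{bar} and Theorem \ref{target}. Its space of objects $\Map(\mC,\mD)$ is small, since this holds for cells and is preserved by small colimits in $\mC$. Hence $[\mC,\mD]\in\Cat_\mV$, and (\ref{adj}) gives the adjunction. The braiding identifies $\mV(-\ot u,v)$ with $[u,v]$, so the same argument applies to $-\ot\mC$.

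For the converse we use the localization $L:\bV\to\bV_\emptyset$ of Notation \ref{reduced}. The functor $L_!$ sends the cells and the small coproducts of copies of $\pt$ to $\Cat_\mV$, because the resulting morphism objects are of the form $|\uv|$ or $\emptyset$.

Let $\mC,\mD\in\Cat_\mV$, and let $\mA\in\Cat_\mV$ be the value at $\mD$ of the right adjoint of $\mC\ot-$. By (\ref{adj}) there is an enriched functor $e:\mA\to[\mC,\mD]$ that is an equivalence on maps from every object of $\Cat_\mV$. Each $[u,v]$ lies in $\bV_\emptyset$. So by Theorem \ref{end} the morphism presheaves of $[\mC,\mD]$ lie in $\bV_\emptyset$, as do those of $\mA$. Hence maps from a cell $\mO$ to either side are the same as maps from $L_!\mO\in\Cat_\mV$. Thus $e$ is an equivalence, and $[\mC,\mD]$ is left $\mV$-enriched. By Corollary \ref{local} and (\ref{pull}) the latter also holds if $\mC$ is a cell or a small coproduct of copies of $\pt$.

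For $\mC=\coprod_I\pt$ and $\mD$ as in Lemma \ref{test} (1) we find that $\mV$ has small products. Now let $a\to[u,v]\leftarrow b$ be given. These maps correspond to $\alpha:u\ot a\to v$ and, via the braiding, to $\beta:b\ot u\to v$. Let $\mD$ be as in Lemma \ref{test} (2), and let $f:u,X\to Y$ and $g:u,X'\to Y'$ be the universal multi-morphisms. Composition with $g$ and with $f$ in $\mD_\ot$ are the two given maps. So $a\times_{[u,v]}b\simeq\Sq(f,g)$ is a morphism presheaf of $[\Sigma(u),\mD]$ and therefore representable. For $u=1$ this also shows that $\mV$ has pullbacks.
\end{proof}

\begin{example}\label{ex:top}
The ordinary category of all topological spaces is not cartesian closed, but it is diagonally closed. For $\alpha:u\times a\to v$ and $\beta:u\times b\to v$ the pullback is represented by the subspace of all $(x,y)\in a\times b$ with $\alpha(-,x)=\beta(-,y)$.

On the other hand let $\mV$ be stable with absorbing zero object. Then $0\times_{[u,v]}0\simeq[u,\Omega v]$, so $\mV$ is diagonally closed only if it is closed. Hence $\Cat_\mV$ is closed if and only if $\mV$ is closed and has small limits.
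\end{example}

\begin{example}\label{ex:FI}
Let $\mV$ be opposite to the category of finite sets and injections, with disjoint union as tensor product. In a $\mV$-enriched $\infty$-category the unit map forces $\Mor(X,X)$ to be the empty set, which is the unit of $\mV$. For $a=\Mor(X,Y)$ and $b=\Mor(Y,X)$ associativity then identifies the two summand inclusions $a\to a\sqcup b\sqcup a$. So $a$ is the unit, too. Thus $\Cat_\mV\simeq[1]$ with the cartesian structure, which is closed. But $\mV$ has no binary products, since no finite set has exactly $n^2$ injections to an $n$-element set for every $n$.
\end{example}

\section{A criterion on the source}

In this section we prove Theorems \ref{C} and \ref{D}. Both rest on a closed base in which representability forces a filtered diagram to stabilize.

\subsection{Steady functors}

\begin{definition}
Let $J$ be a large $\sigma$-filtered poset and $Q:=J\star\sigma^\op$ the join. We write $\alpha^*\in Q$ for the element given by a small ordinal $\alpha$, so that $j<\alpha^*<\beta^*$ for $j\in J$ and $\alpha>\beta$. A functor $Q\to\mA$ is \emph{steady} if it inverts all morphisms of some interval $[j,\alpha^*]$.
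\end{definition}

The intersection of a small family of such intervals contains another one. So steady functors to $\hS$ are closed under small limits. They include the constant functors and all $h_q:=Q(q,-)$.

\begin{notation}
For $x,y:Q\to\mA$ let $\{x,y\}:Q\to\hS$ send $q$ to the space of maps $x|_{Q_{\geq q}}\to y|_{Q_{\geq q}}$.
\end{notation}

If $\mA$ has an initial object, then $\{x,y\}(q)\simeq\Map(x\ot h_q,y)$. So $\{x,y\}$ is the right morphism object for the object-wise action of space-valued functors. For $\mA=\hS$ it is the exponential.

\begin{lemma}\label{steady}
If $x,y:Q\to\mA$ are steady, so is $\{x,y\}$. If moreover $J=\sigma$ and $\mA$ is locally small, then $\{x,y\}$ has small values.
\end{lemma}

\begin{proof}
Assume that $x,y$ invert $[j,\alpha^*]$, and let $q$ lie in this interval. The map $r=\max(-,\alpha^*):Q_{\geq q}\to Q_{\geq\alpha^*}$ is left adjoint to the embedding, and the restrictions of $x,y$ factor through $r$. Precomposition with the localization $r$ is fully faithful. Hence $\{x,y\}(q)\to\{x,y\}(\alpha^*)$ is an equivalence.

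If $J=\sigma$, then for every $q\leq\alpha^*$ collapsing $[j,\alpha^*]\cap Q_{\geq q}$ to $\alpha^*$ is a localization of $Q_{\geq q}$ onto a small subposet, through which $x,y$ factor. For $q>\alpha^*$ the poset $Q_{\geq q}$ is small. This proves the second claim.
\end{proof}

\begin{construction}
Let $\mG_J\subset\Fun(Q,\hS)$ be the closure of the steady functors with small values under small limits and exponentials. This is a large cartesian closed $\infty$-category with small limits. By Lemma \ref{steady} all its objects are steady. Moreover $\mG:=\mG_\sigma$ consists precisely of the steady functors with small values and is locally small.
\end{construction}

\begin{remark}\label{key}
Let $F,G$ be objects of a right $\mG_J$-enriched $\infty$-category. By the Yoneda lemma the functor $q\mapsto\Mul(F,h_q;G)$ is the right morphism object $\RMor(F,G)\in\mG_J$. So this functor is steady.
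\end{remark}

\subsection{Right enriched targets}

\begin{theorem}\label{source}
Let $\mV$ be an $\infty$-operad and $\mC$ a locally small weakly left $\mV$-enriched $\infty$-category. The following are equivalent:
\begin{enumerate}
\item $\Fun_\mV(\mC,\mD)$ is right $\mW$-enriched for every $\infty$-operad $\mW$ with small operadic limits and every weakly $\mV,\mW$-bienriched $\mD$ that is right $\mW$-enriched.
\item The same holds for every cartesian closed $\infty$-category $\mW$ with small limits.
\item There is a coinitial functor from a small $\infty$-category to $\Tw(\mC)$.
\item There is an enriched functor $i:\mC_0\to\mC$ such that $\mC_0$ has a small presentation and $i^*:\Fun_\mV(\mC,\mD)\to\Fun_\mV(\mC_0,\mD)$ is an embedding for all $\mW$ and all weakly $\mV,\mW$-bienriched $\mD$.
\end{enumerate}
These conditions imply that $\mC$ is small. If the morphism presheaves of $\mC$ are small, for example if $\mC$ is left $\mV$-enriched, they hold if and only if $\mC$ is small.
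\end{theorem}

\begin{proof}
Condition (2) is a special case of (1), and (4) implies (1) by Theorem \ref{target}. Since $\bE_{/\iota}\simeq\mP(\mB_{/\iota})$, a functor $K\to\mB_{/\iota}$ is cofinal if and only if it exhibits $\iota$ as the colimit of $K\to\bE$ \cite[Theorem 4.1.3.1]{HTT}. So (3) says that $\iota$ is a small colimit of objects of $\mB$.

\medskip
We prove that (2) implies (3). Let $J$ be the $\sigma$-filtered poset of small sets of equivalence classes of objects of $\mB$. By Lemma \ref{bimod} each $j\in J$ spans a small full subcategory $\mB_j\subset\mB$. Let $H_j\to\iota$ be the left Kan extension of the restriction of $\iota$ to $\mB_j$. Then $H_j$ is a small colimit of objects of $\mB$, and $H_j\to\iota$ is an equivalence on $\mB_j$. We extend $j\mapsto H_j$ to a functor $H:Q\to\bE$ by $H_{\alpha^*}:=\iota$. For every $b\in\mB$ the functor $q\mapsto\bE(b,H_q)$ is steady and has small values.

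The $\infty$-category $\bN_0:=\Fun(Q,\bC)\simeq\bC\ot\Fun(Q,\hS)$ is bitensored over $\bV,\Fun(Q,\hS)$. We have $\Fun_\mV(\mC,\bN_0)\simeq\Fun(Q,\bE)$. So $H$ and the constant functor $c$ at $\iota$ are enriched functors $\mC\to\bN_0$. By Proposition \ref{facts} (1) and extension of scalars there is a linear left adjoint $h:\bN_0\to\bN_0$ with $hc\simeq H$. We apply Construction \ref{glue} to $h$ and set
$$F:=sc,\ G:=tc:\mC\to\bN.$$
For $z\in\bN$ the adjunctions of that construction give
$$\RMor(\uv\ot F(X),z)(q)\simeq\bC(\uv\ot X,(p_0z)(q)),\qquad\RMor(\uv\ot G(X),z)(q)\simeq\bC(\uv\ot X,(p_1z)(q)).$$
For $z=F(Y)$ these functors are constant at $\Mul_\mC(\uv,X;Y)$ and at $\emptyset$. For $z=G(Y)$ they are $q\mapsto\bE(\langle Y,\uv\ot X\rangle,H_q)$ and the constant functor at $\Mul_\mC(\uv,X;Y)$. All four lie in $\mG_J$. So the objects $F(X),G(X)$ span a weakly $\mV,\mG_J$-bienriched $\infty$-category $\mD\subset\bN$ that is right $\mG_J$-enriched.

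In $\Fun_\mV(\mC,\mD)$ we have, naturally in $q$,
$$\Mul(F,h_q;G)\simeq\Map(s(c\ot h_q),tc)\simeq\Map(c\ot h_q,H)\simeq\bE(\iota,H_q).$$
By (2) and Remark \ref{key} this functor is steady. So $\bE(\iota,H_j)\to\bE(\iota,\iota)$ is an equivalence for some $j$, and $\iota$ is a retract of $H_j$. Presheaves left Kan extended from $\mB_j$ are closed under retracts. Hence $\iota\simeq H_j$, which is (3).

\medskip
Next we prove that (3) implies (4). To an object $i:\mC_0\to\mC$ of $(\bX_\mV)_{/\mC}$ we assign the functor
$$\bE\to\hS,\qquad H\mapsto\Fun_\mV(\mC_0,\bC)(\iota i,Hi).$$
This assignment sends colimits to limits by Remark \ref{limits}. If $i:\pt\to\mC$ selects $X$, the functor is corepresented by $\langle X,X\rangle$. If $i:\Sigma(\uv)\to\mC$ selects $\uv,X\to Y$, then by the proof of Lemma \ref{square} and (\ref{yoneda}) it is corepresented by the pushout
$$\langle X,X\rangle\sqcup_{\langle Y,\uv\ot X\rangle}\langle Y,Y\rangle.$$
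So by Lemma \ref{bar} it is always corepresentable, and we obtain a colimit preserving functor
$$\Delta:(\bX_\mV)_{/\mC}\to\bE_{/\iota}$$
that preserves the final object. Let $\mI\subset(\bX_\mV)_{/\mC}$ be spanned by the objects whose source has a small presentation. Then $\mI$ has small colimits, and $\Delta$ sends $\mI$ to $\sigma$-compact objects. As the cells are compact generators, $\bX_\mV$ is the $\mathrm{Ind}_\sigma$-completion of the objects with a small presentation \cite[Proposition 5.3.5.11]{HTT}. So $\mC$ is the colimit of the $\sigma$-filtered diagram $\mI\to\bX_\mV$, and $\colim_\mI\Delta$ is the final object $\iota$ of $\bE_{/\iota}$.

By (3) the object $\iota$ is $\sigma$-compact. Hence there are $i_0\in\mI$ and a map $\iota\to\Delta(i_0)$ in $\bE_{/\iota}$. Assume that $i_0\to\dots\to i_n$ is constructed. The identity of $\Delta(i_n)$ and the composite $\Delta(i_n)\to\iota\to\Delta(i_0)\to\Delta(i_n)$ become homotopic in
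$$\colim_{i\in\mI_{i_n/}}\bE_{/\iota}(\Delta(i_n),\Delta(i))\simeq*.$$
So there is a morphism $i_n\to i_{n+1}$ such that $\Delta(i_n)\to\Delta(i_{n+1})$ factors through the final object. Let $i\in\mI$ be the colimit of the $i_n$. Then $\Delta(i)$ is the colimit of a sequence with a cofinal subsequence of final objects. Thus $\Delta(i)\to\iota$ is an equivalence.

Now let $F,G:\mC\to\mD$ be enriched functors and $\uw\in\Env(\mW)$. The functor $\bar F(-)\ot\uw:\bC\to\bD$ has a left $\mV$-enriched right adjoint $\Psi$ by Proposition \ref{facts} (6). By adjointness the restriction $\Mul(F,\uw;G)\to\Mul(Fi,\uw;Gi)$ identifies with the map
$$\bE(\iota,\Psi G)\to\bE(\Delta(i),\Psi G),$$
which is an equivalence. This proves (4).

\medskip
Finally we show that (3) implies that $\mC$ is small. Write $\iota$ as a small colimit of objects $\langle Y_k,\uv_k\ot X_k\rangle$. Then every $X\in\mC$ is the colimit in $\bC$ of the objects $\Lambda_\mC(Y_k,X)\ot\uv_k\ot X_k$. Since $\bC(X,-)$ preserves colimits, $X$ is a retract of $\uu\ot X_k$ for some $k$ and some sequence $\uu$. Every morphism $X\to\uu\ot X_k$ in $\LEnv(\mC)$ factors through $X_k$. So $X$ is a retract of $X_k$ in $\mC$. A retract is determined up to equivalence by the homotopy class of its idempotent, and $\mC$ is locally small. Hence $\mC$ is small. The last assertion follows from Corollary \ref{noclosed} (1).
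\end{proof}

\subsection{Bienriched targets}

The target constructed in the proof of Theorem \ref{source} is not left enriched. Over a presentable base we can use enriched presheaves instead.

We recall from \cite[\S 3.3--\S 3.5]{Heine} that a small left $\mV$-enriched $\infty$-category $\mC$ over a presentably monoidal $\mV$ embeds into a presentably left tensored $\infty$-category $\mP_\mV(\mC)$. For $X\in\mC$ the functor $\Mor(X,-):\mP_\mV(\mC)\to\mV$ preserves small colimits. Moreover $\mP_\mV$ sends embeddings to fully faithful linear left adjoints.

\begin{theorem}\label{bisource}
Let $\mV$ be presentably monoidal and $\mC$ a left $\mV$-enriched $\infty$-category with at most $\sigma$ equivalence classes of objects. Then $\Fun_\mV(\mC,\mD)$ is right $\mG$-enriched for every $\mV,\mG$-bienriched $\mD$ if and only if $\mC$ is small.
\end{theorem}

\begin{proof}
Smallness is sufficient by Corollary \ref{noclosed}. For the converse we write $\mC$ as an increasing union of small full subcategories $\mC_\alpha$ for $\alpha<\sigma$. Let $\mA$ be the union of the $\mP_\mV(\mC_\alpha)$, and let $y:\mC\to\mA$ be the embedding. Then $\mA$ is locally small and left tensored over $\mV$ compatibly with small colimits. Each $\mP_\mV(\mC_\alpha)\subset\mA$ has an enriched right adjoint.

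So the $\Fun_\mV(\mC,\mP_\mV(\mC_\alpha))$ form an increasing chain of coreflective subcategories of $\Fun_\mV(\mC,\mA)$. The coreflections $H_\alpha\to y$ assemble to a functor $H:Q=\sigma\star\sigma^\op\to\Fun_\mV(\mC,\mA)$ with $H_{\alpha^*}=y$. For $X\in\mC_\alpha$ the map $H_\alpha(X)\to y(X)$ is an equivalence. So $q\mapsto H_q(X)$ is steady for every $X$.

Let $\mD\subset\Fun(Q,\mA)$ be spanned by the steady functors. It is bitensored over $\mV,\mG$ via the object-wise actions. By Lemma \ref{steady} it is locally small and right $\mG$-enriched. For $x,x'\in\mD$ the presheaf $\mD(-\ot x,x')$ on $\mV$ has small values and preserves small limits, so it is representable \cite[Proposition 5.5.2.2]{HTT}. Hence $\mD$ is bienriched.

The constant functor at $y$ and $H$ define enriched functors $F,G:\mC\to\mD$ with $\Mul(F,h_q;G)\simeq\Map(y,H_q)$. If $\Fun_\mV(\mC,\mD)$ is right $\mG$-enriched, Remark \ref{key} shows that $y$ is a retract of some $H_\alpha$. Then all $y(X)$ lie in $\mP_\mV(\mC_\alpha)$. Let $\kappa$ be a small regular cardinal such that the unit of $\mV$ is $\kappa$-compact. Since $\Mor(y(X),-)$ preserves small colimits, every $y(X)$ is $\kappa$-compact in the presentable $\infty$-category $\mP_\mV(\mC_\alpha)$. Therefore $\mC$ is small.
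\end{proof}

\end{document}
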